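# Integral points on affine cubic threefolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $f\in\mathbb Z[y_1,\dots,y_n]$ and let $X$ be the affine hypersurface $f=0$. The *integral Hasse principle* asserts that $X(\mathbb Z)$ is nonempty as soon as all the $X(\mathbb Z_p)$ are. *Strong approximation* asks, in addition, that $X(\mathbb Z)$ be dense in $\prod_pX(\mathbb Z_p)$.

Suppose that $f$ is cubic, with nonsingular cubic part $F$. One expects about $B^{n-3}$ solutions of size $B$, so these properties are plausible from $n=4$ on. For $n=3$, strong approximation already fails for sums of three cubes [Ca].

The known general results need many more variables. After work of Davenport and Lewis [DL] and of Watson [W], Browning and Heath-Brown [BHB] proved the integral Hasse principle for $n\ge10$. Bernert [Be] treats cubic parts of $h$-invariant at least $14$. In four variables, special equations have been solved by polynomial identities (Mordell [Mo], Dem'janenko [De]). Pell equations give density results when suitable rational lines are available (Hassett and Tschinkel [HT]).

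This paper deals with $n=4$. We assume that the projective closure of $X$ is smooth and that $f$ is not a translate of $F+\text{constant}$. Our main result is the following.

*Suppose that $F$ has a rational zero $x$ at which its Hessian determinant is positive. Suppose that, for every prime $p$, the section of $X$ by the hyperplane tangent at the point at infinity $x$ has a smooth point with coordinates in $\mathbb Z_p$. Then $f=0$ is soluble in integers. For large $p$, all but $O(p^2)$ of the solutions modulo $p$ lift to integer solutions. If the lower-order terms of $f$ are general, all but a bounded number of them lift.*

The local hypothesis is automatic at primes $p\ge11$ of good reduction. If $F$ has a nontrivial rational zero, it has one with positive Hessian. The result is unconditional, but it falls short of the full Hasse principle for $n=4$: a rational point at infinity is needed, and at the remaining primes our hypothesis can be stronger than $X(\mathbb Z_p)\neq\emptyset$.

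In §2 we cover $X$ by its tangent sections at infinity. These are surfaces $tq(y)=g(y)$, with $q$ quadratic in two variables. The geometry needed to choose a good section is in §3 and §4.

In §5 we prove a weak form of Artin's primitive root conjecture for the units of all but finitely many real quadratic fields. In §6 we show that a linear function of a product of two such primes can be made a norm.

These results are combined in §7 to prove strong approximation for $tq(y)=g(y)$. Zariski density on related surfaces was obtained by Harpaz [Ha, Prop. 4.1.3], who also uses quadratic units modulo primes, and by Corvaja and Zannier [CZ].

The main theorems are in §8. The passage from a well-chosen fibre to the total space, and the use of auxiliary places to correct a reciprocity condition, belong to the fibration method, applied to integral points by Colliot-Thélène and Xu [CTX]. Two examples are given in §9.

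## 2. Basic definitions and properties

Write $f=F+F_2+F_1+F_0\in\mathbb Z[y_1,\dots,y_4]$, with $F_i$ homogeneous of degree $i$. Let $\tilde f(y_0,\dots,y_4)$ be its homogenization. We use the same symbol for the associated symmetric trilinear form. Let $V\subset\mathbf P^4$ be the cubic $\tilde f=0$ and $H$ the hyperplane $y_0=0$. Put $D=V\cap H$ and $X=V\setminus D$. Throughout we assume:

**(2.1)** *$V$ and $D$ are smooth, and $f$ is not of the form $F(y-y^*)+c$.*

For a nontrivial zero $x$ of $F$ we have
$$f(y+tx)=t^2\lambda_x(y)+t\,q_x(y)+f(y),$$
where $\lambda_x(y)=\nabla F(x)\cdot y+F_2(x)$ and $q_x(y)=x\cdot\nabla f(y)$. The hyperplane $\lambda_x=0$ is tangent to $V$ at $x$ and is stable under translation by $x$. Let
$$Y_x=\{f=\lambda_x=0\}\subset X.$$
In this hyperplane choose an affine plane transversal to $x$. Let $q$ and $-g$ be the restrictions of $q_x$ and $f$ to it. Then $Y_x$ has the equation
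$$t\,q(y)=g(y),\qquad y\in\mathbf A^2. \tag{2.2}$$
The scheme $q=g=0$ parametrizes the lines on $X$ with direction $x$.

The quadratic part of $q$ is the second fundamental form of $D$ at $x$. Let $M(x)$ be the Hessian matrix of $F$, and put $h(x)=\det M(x)$. The quadratic form $M(x)$ is the sum of a hyperbolic plane and a multiple of the second fundamental form. The latter therefore has discriminant $h(x)$, up to squares. We call $x\in D(\mathbb R)$ *hyperbolic* if $h(x)>0$.

Suppose that $x$ is rational and $h(x)$ is not a square. After an affine change of variables and a rescaling, we may identify $\mathbb Q^2$ with $K_x=\mathbb Q(\sqrt{h(x)})$ in such a way that
$$q(y)=N(y)-e,\qquad e\in\mathbb Q.$$
The conic $q=0$ is smooth if and only if $e\ne0$.

**Definition 2.3.** A prime $p$ is *mild* if $p\geq 11$, if $\nabla F(x)\not\equiv0\pmod p$ for every primitive zero $x\in\mathbb Z_p^4$ of $F$, and if the reduction of $V$ contains no plane over $\overline{\mathbb F}_p$.

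Every $p\ge11$ at which $V$ and $D$ have good reduction is mild.

**Lemma 2.4.** *If $p$ is mild and $x\in D(\mathbb Q_p)$, then $Y_x$ has a smooth point in $\mathbb Z_p^4$.*

*Proof.* The coordinates in (2.2) may be chosen over $\mathbb Z_p$. If $q$ is nonzero modulo $p$, it takes a unit value and we solve for $t$. Otherwise the reduction of the hyperplane section is a cone over the plane cubic $g=0$. This cubic is geometrically integral, since the reduction of $V$ contains no plane. It has at least $p+1-2\sqrt p>3$ smooth $\mathbb F_p$-points. One of them is affine, and Hensel's lemma applies. ∎

## 3. The cubic surface at infinity

If $D(\mathbb Q)\neq\emptyset$, there is a dominant rational map $\varphi:\mathbf A^2\dashrightarrow D$ over $\mathbb Q$ (Segre; see [Ko]).

**Lemma 3.1.** *(a) The curve $h=0$ on $D$ is reduced.*

*(b) If $D(\mathbb Q)\ne\emptyset$, then $D$ has a hyperbolic rational point.*

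*Proof.* The direction of a line $\Lambda\subset D$ is isotropic for the second fundamental form. At a general point of $\Lambda$ it is not in the kernel of this form, because the tangent plane varies along $\Lambda$. So $h$ does not vanish identically on $\Lambda$. If $\Lambda$ is real, all but finitely many of its real points are hyperbolic.

(a) A general point of a component of $h=0$ thus lies on no line. The tangent section there is an irreducible cuspidal cubic. In local coordinates $D$ is a graph $w=u^2+cv^3+\cdots$ with $c\ne0$, and $w_{uu}w_{vv}-w_{uv}^2$ vanishes to order one.

(b) The surface contains a real line $\Lambda$. The tangent section at a general rational point is a $\mathbb Q$-rational cubic, which meets $\Lambda$ in a smooth real point that is hyperbolic. Rational points of the cubic approximate this point. ∎

The next lemma uses the chord construction, as in [SD]. Write $x\circ x'$ for the third point of $D$ on the line $xx'$, and $i_z$ for the birational involution $x\mapsto z\circ x$.

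**Lemma 3.2.** *Let $x_0\in D(\mathbb Q)$. There is a dominant rational map $\Phi:\mathbf A^4\dashrightarrow D$ over $\mathbb Q$, with geometrically integral generic fibre, which takes the value $x_0$ at a rational point of its domain.*

*Proof.* Choose a general $x_1\in\varphi(\mathbb Q^2)$ and put $x_2=x_1\circ x_0$. Choose a general $x_3\in\varphi(\mathbb Q^2)$ and put $\varphi'=i_{x_3\circ x_2}\varphi$. Then $x_2\in\varphi'(\mathbb Q^2)$. Hence $\Phi(a,b)=\varphi(a)\circ\varphi'(b)$ takes the value $x_0$.

The fibre above a geometric generic point $z$ is birational to the fibre product of $\varphi$ and $i_z\varphi'$. The branch curves of $\varphi$ are defined over $\overline{\mathbb Q}$. Each branch curve of $i_z\varphi'$ is either the tangent section at $z$ or the transform of a branch curve of $\varphi'$. It contains $z$, or $i_z(b)=i_b(z)$ for some $b\in D(\overline{\mathbb Q})$, so it is not defined over $\overline{\mathbb Q}$.

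The two covers therefore have no common branch curve. Since $D$ is geometrically simply connected, their Galois closures are linearly disjoint. ∎

## 4. The lines through a point at infinity

In this section we work over $\mathbb C$. Since $V$ is smooth, the polar map $v\mapsto\tilde f(v,v,\cdot)$ is a finite morphism on $\mathbf P^4$.

**Proposition 4.1.** *For general $x\in D$, the conic $q=0$ is smooth.*

*Proof.* The form $\tilde f(x,\cdot,\cdot)$ is the sum of a hyperbolic plane and the ternary form defining the conic. Up to a constant, its determinant is
$$2F_1h-\Theta,\qquad \Theta=\sum a_{ij}\,\partial_iF_2\,\partial_jF_2,$$
where $(a_{ij})$ is the adjugate of $M$. Suppose that $2F_1h-\Theta=FG$, with $G$ quadratic.

On the surface $h=0$ we have $a_{ii}\Theta=(\sum_ja_{ij}\partial_jF_2)^2$. Consider a general point of a component of the curve $F=h=0$. By Lemma 3.1, the surface $h=0$ is smooth there, so some $a_{ii}$ is nonzero, and $F$ has a simple zero on it. Since $\Theta$ has even order, $G$ vanishes on the curve. A reduced complete intersection of type $(3,4)$ lies on no quadric, so $G=0$.

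Thus, for general $x\in H$, there is a unique $v=v(x)$ with $v_0=1$ and $\tilde f(x,v,\cdot)=0$. Differentiate this identity in a direction $x'\in H$ and evaluate at $v$. This gives $\tilde f(x',v,v)=0$. So the polar map sends $v(x)$ to $H$, and $v$ is constant. Taking $v$ as origin gives $F_2=F_1=0$, contrary to (2.1). ∎

Let $S$ be the Fano surface of lines on $V$. We use the following results of Clemens and Griffiths [CG]. The surface $S$ is smooth and irreducible, with ample canonical bundle $\mathcal O(1)$. Its tangent bundle is isomorphic to the tautological bundle $\mathcal U$, whose fibre at $\ell$ is the plane $\hat\ell\subset\mathbb C^5$. This identifies $H^0(S,\Omega^1)$ with $(\mathbb C^5)^*$.

We need the isomorphism explicitly. A tangent vector at $\ell$ is a linear map $s:\hat\ell\to\mathbb C^5/\hat\ell$ with $\tilde f(s(u),u,u)=0$. There is then a unique $x\in\hat\ell$ such that
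$$\tilde f(s(u),v,v)=\det(u,v)\det(x,v)\qquad(u,v\in\hat\ell). \tag{4.2}$$
This defines a map $T_S\to\mathcal U(2)$. It is divisible by the section of $\mathcal O(2)$ which cuts out the lines of the second type, and the quotient is the isomorphism in question. At a general line, the isomorphism is therefore a nonzero multiple of $s\mapsto x$.

The map $S\dashrightarrow D$, $\ell\mapsto\ell\cap H$, has generic fibre $q=g=0$. It has degree $6$.

**Proposition 4.3.** *The extension $\mathbb C(S)/\mathbb C(D)$ has no nontrivial abelian subextension.*

*Proof.* Let $x\in D$ be general. The six lines $\ell_i$ through $x$ correspond to distinct points $\rho_i$ of the smooth conic $q=0$. We view the $\rho_i$ as vectors in $\mathbb C^5/\mathbb Cx$ with $y_0=1$. Let $\phi_i:T_xD\to\hat\ell_i$ be the inverse of the differential of $S\dashrightarrow D$ at $\ell_i$. Write
$$\phi_i\equiv\omega_i\,\rho_i\pmod{\mathbb Cx}.$$
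Then $\omega_i$ is the value on the $i$-th sheet of the $1$-form $\omega$ attached to $y_0$.

The kernel of $\omega_i$ is the direction in which $\ell_i\cap H$ moves under the tangent vector $s$ corresponding to $x$. Putting $u=x$ in (4.2) and polarizing gives $\tilde f(s(x),x,v)=0$ for all $v\in\hat\ell_i$. Thus $s(x)$ lies on the tangent line to the conic at $\rho_i$, and $\ker\omega_i$ is the point at infinity of this line. At most two tangent lines pass through a point. Hence *no three of the $\omega_i$ are proportional*.

Suppose that $S\dashrightarrow D$ factors through a cyclic cover $D'$ of degree $2$ or $3$. Take $D'$ smooth and projective.

In degree $2$, let $\ell_1,\ell_2,\ell_3$ lie above the same point of $D'$. The trace to $D'$ of the form attached to $\xi\in(\mathbb C^5)^*$ has value $\xi\circ(\phi_1+\phi_2+\phi_3)$ there. Since $\rho_1,\rho_2,\rho_3$ are independent, $\phi_1+\phi_2+\phi_3$ has rank $2$. So $D'$ carries two holomorphic $1$-forms with nonzero exterior product. They are anti-invariant, because $D$ is rational. Their product descends to a nonzero holomorphic $2$-form on $D$, which is impossible.

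In degree $3$, the surface $D'$ is birational to the quotient of $S$ by an involution $\iota$. This involution is biregular, since $K_S$ is ample. It acts linearly on $\mathbb C^5=H^0(S,\Omega^1)^*$, compatibly with its action on lines. It permutes the lines through a general $x\in D$, so it fixes $H$ pointwise and acts on $\hat H$ by a scalar. This scalar is $-1$, since a line of $D$ is a fixed point of $\iota$ whose tangent space lies in $\hat H$.

As $\iota$ acts nontrivially on lines, the invariant $1$-forms are exactly the multiples of $\omega$. The Galois group of $D'/D$ therefore multiplies $\omega$ by scalars. All the $\omega_i$ are then proportional, a contradiction. ∎

## 5. Units modulo primes

We use the following theorem of Murty and Murty [MM, §7]. Let $\Omega/\mathbb Q$ be Galois with group $G$, and let $\mathcal C$ be a conjugacy class which meets an abelian subgroup of index at most $n$. Let $\pi_{\mathcal C}(B;d,b)$ count the primes up to $B$ with Frobenius class $\mathcal C$ which are congruent to $b$ modulo $d$. For $\vartheta<1/\max(2,n-2)$ and every $A$,
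$$\sum_{\substack{d\le B^\vartheta\\ (d,\operatorname{disc}\Omega)=1}}\ \max_{(b,d)=1}\Big|\pi_{\mathcal C}(B;d,b)-\frac{|\mathcal C|}{|G|}\frac{\operatorname{li}B}{\varphi(d)}\Big|\ll \frac B{(\log B)^A}. \tag{5.1}$$

For a constant $\delta$ fixed below, let $\mathcal P(B)$ be the set of primes $\ell\in(B,2B]$ such that $(\ell-1)/2$ has no prime factor less than $B^\delta$. The upper bound sieve gives $|\mathcal P(B)|\ll_\delta B/\log^2B$.

Let $K$ be a real quadratic field, with discriminant $\Delta$ and character $\chi$. For a multiple $W$ of $4\Delta$, put
$$\mathcal R_W=\{u\in(\mathbb Z/W)^\times:\ \chi(u)=1,\ u\equiv3\bmod 4,\ u\not\equiv1\bmod p\text{ for all odd }p\mid W\}.$$

**Lemma 5.2.** *There are absolute constants $0<\delta\le1/8$ and $c>0$ with the following property. Let $E$ be a number field of degree at most $12$ whose maximal abelian subfield is $K$. Assume that $\Delta$ has a prime factor $\geq5$ and that $4\operatorname{disc}E$ divides $W$. For $u\in\mathcal R_W$ and $B$ large, at least*
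$$\frac{cB}{|\mathcal R_W|\log^2B}$$
*primes of $\mathcal P(B)$ are congruent to $u$ and are norms of prime ideals of $E$.*

*Proof.* Let $\tilde E$ be the Galois closure of $E$, and put $\Omega=\tilde E(\zeta_W)$. Since $\chi(u)=1$, some $\sigma\in\operatorname{Gal}(\Omega/E)$ acts on $\zeta_W$ as $u$. The element $\sigma$ and the central subgroup $\operatorname{Gal}(\Omega/\tilde E)$ generate an abelian subgroup of index at most $12!$. So (5.1) holds for the class of $\sigma$ with an absolute $\vartheta$.

For $\delta$ small enough, the fundamental lemma of the sieve [IK, Ch. 6] gives
$$\gg\frac{B}{\varphi(W)\log B}\prod_{p<B^\delta,\ p\nmid W}\Big(1-\frac1{p-1}\Big)$$
primes of the required kind, with an absolute implied constant.

On the classes other than $0,1$ modulo a prime $p\ge5$, the Legendre symbol has mean at most $1/3$ in absolute value. Hence
$$|\mathcal R_W|\ge\frac{\varphi(W)}6\prod_{2<p\mid W}\Big(1-\frac1{p-1}\Big).$$
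Mertens' theorem completes the proof. ∎

Let $\varepsilon$ be the least unit $>1$ of norm $1$ in $K$. Call a prime $\ell$ *defective* for $K$ if it splits in $K$ and, for some odd prime $p\mid\ell-1$, the unit $\varepsilon$ is a $p$-th power modulo the primes above $\ell$.

The next proof adapts the method of Gupta and Murty [GM] and Heath-Brown [HB].

**Proposition 5.3.** *There is a finite set $\mathcal E$ of real quadratic fields with the following property. If $K\notin\mathcal E$, there are arbitrarily large $B$ such that, both for $B'=B$ and for $B'=B^{1/200}$, at most $\frac c{20}B'/\log^2B'$ primes of $\mathcal P(B')$ are defective for $K$.*

*Proof.* Put $r=\lceil1/\delta\rceil$. Let $\varepsilon_1,\dots,\varepsilon_r$ belong to distinct fields. They are multiplicatively independent, since Galois acts on them by distinct characters.

Suppose that $\ell\in\mathcal P(B)$ is defective for all $r$ fields with the same $p$. Modulo a prime of the compositum above $\ell$, the $\varepsilon_i$ generate a group of order at most $J=2B^{1-\delta}$. By the pigeonhole principle, $\ell$ divides the norm of $\prod\varepsilon_i^{n_i}-1$ for some nonzero vector with $|n_i|\le J^{1/r}$. There are $O(J)$ such norms, each nonzero and with $O(J^{1/r})$ prime factors. So there are $O(B^{1-\delta^2})$ such primes $\ell$.

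Now take any $n$ distinct fields. Since $(\ell-1)/2$ has at most $r$ prime factors, all but $O(B^{1-\delta^2})$ primes of $\mathcal P(B)$ are defective for at most $r^2$ of them. For large $B$, the numbers of defective primes therefore add up to at most $CB/\log^2B$, with $C$ absolute. If the conclusion fails for all $n$ fields, then $nc/20\le2C$. ∎

We add $\mathbb Q(\sqrt2)$, $\mathbb Q(\sqrt3)$ and $\mathbb Q(\sqrt6)$ to $\mathcal E$, so that the hypothesis on $\Delta$ in Lemma 5.2 holds for $K\notin\mathcal E$.

## 6. Norms among shifted products of two primes

Let $r(k)=\sum_{d\mid k}\chi(d)$. Then $r(k)>0$ exactly when $k$ has even valuation at every prime inert in $K$. We use Linnik's dispersion method [Li]. Put
$$r^\flat(k)=\sum_{d\mid k,\ R<d<\sqrt k}\chi(d).$$
In this section $\eta>0$ is arbitrarily small, and $\mathbf e(\theta)=e^{2\pi i\theta}$.

**Lemma 6.1.** *Let $1\le R\le T^{0.01}$ and $s\le T^{0.51}$. For every integer $b$ and every interval $I\subset[1,T]$,*
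$$\sum_{k\in I,\ k\equiv b\ (s)}r^\flat(k)\ll_{\chi,\eta}\frac{(b,s)\,T^{1+\eta}}{sR}.$$

*Proof.* We sum $\chi(u)$ over $R<u<v$ with $uv\in I$ and $uv\equiv b\pmod s$. Fix $d=(u,s)$, which divides $b$, and write $u=du'$, $s=ds'$, $b=db'$. The conditions become $(u',s')=1$ and $v\equiv b'\overline{u'}\pmod{s'}$. The partial sums of $\chi(u')$ over $u'$ prime to $s'$ are $O(T^\eta)$.

For $u\le T^{0.48}$, the number of $v$ is $\lambda(u)/s'+O(1)$, where $\lambda(u)$ is the length of the relevant interval. The size and total variation of $\lambda$ are $O(T/R)$. By partial summation, these terms contribute $O(dT^{1+\eta}/(sR)+T^{0.48})$, which is acceptable.

Cover the remaining region by $O(T^{0.22})$ squares of side $T^{0.4}$. Of these, $O(T^{0.12})$ meet its boundary. In each square, expand the number of admissible $v$ in additive characters modulo $s'$. The coefficient of a frequency $j$ with $0<|j|\le s'/2$ is $O(1/|j|)$. Weil's bound and completion [IK, Ch. 11–12] give, for an interval $J$,
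$$\sum_{\substack{u'\in J,\ u'\equiv u_0\ (\Delta)\\(u',s')=1}}\mathbf e(jb'\overline{u'}/s')\ll\Big(1+\frac{|J|}{s'}\Big)(jb',s')^{1/2}s'^{\,1/2+\eta}.$$
So the nonzero frequencies contribute $O\big((b,s)T^\eta(s^{1/2}+T^{0.4}s^{-1/2})\big)$ per square.

The zero frequency contributes $O(dT^{0.4+\eta}/s)$ for an interior square. For a boundary square we replace $\chi$ by $1$ and sum over the whole square. The zero frequency then gives $O(dT^{0.8}/s)$. The total is
$$\ll(b,s)T^\eta\big(T^{0.22}s^{1/2}+T^{0.62}s^{-1/2}+T^{0.92}s^{-1}\big)\ll(b,s)T^{0.99+\eta}/s.\qquad∎$$

**Proposition 6.2.** *Let $w$ be large enough in terms of $K$, and let the prime factors of $W$ be exactly the primes $p\le w$. Let $\alpha>0$ and $\beta$ be units of $\mathbb Z[1/W]$, with $\alpha W\in\mathbb Z$. Let $u_1,u_2\in(\mathbb Z/W)^\times$. Assume that, for all large $m\equiv u_1$ and $n\equiv u_2$,*
$$k(m,n)=\alpha mn+\beta$$
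*is an integer prime to $W$ with $\chi(k(m,n))=1$.*

*Let $B_1$ be large and $B_2=B_1^{1/200}$. For $j=1,2$, let $\mathcal A_j\subset\mathcal P(B_j)$ lie in the class $u_j$ and satisfy*
$$|\mathcal A_j|\ge \frac{cB_j}{2W\log^2B_j}.$$
*Then there are $m\in\mathcal A_1$ and $n\in\mathcal A_2$ with $r(k(m,n))>0$ and $(m-1,n-1)=2$.*

*Proof.* Put $R=B_2^{1/4}$, and let $T\asymp B_1B_2$ bound $k(m,n)$ for $m\le2B_1$, $n\le2B_2$. Write
$$\sum_{m\in\mathcal A_1}\sum_{n\in\mathcal A_2}\ \sum_{\substack{d\mid k(m,n)\\ d<\sqrt{k(m,n)}}}\chi(d)=\Sigma^\sharp+\Sigma^\flat,$$
according as $d\le R$ or $d>R$.

*The sum $\Sigma^\flat$.* By Cauchy's inequality,
$$|\Sigma^\flat|^2\ll B_1\sum_{n_1,n_2\in\mathcal A_2}\Big|\sum_{\substack{B_1<m\le2B_1\\ m\equiv u_1\ (W)}}r^\flat(k_1)\,r^\flat(k_2)\Big|,\qquad k_i=k(m,n_i).$$
For $n_1=n_2$, the inner sum is $O(B_1T^\eta)$.

For $n_1\ne n_2$, expand $r^\flat(k_2)$ and fix a divisor $d$, necessarily prime to $Wn_2$. Then $m$ runs over a class modulo $Wd$ in an interval. So $k_1$ runs over a class modulo $s=\alpha Wn_1d$ in an interval, and $s\le T^{0.51}$. Moreover $(k_1,s)=(k_1,d)$ divides $n_1-n_2$, because $n_2k_1-n_1k_2=\beta(n_2-n_1)$. By Lemma 6.1, the inner sum is
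$$\ll\sum_{d\le\sqrt T}\frac{(d,n_1-n_2)\,T^{1+\eta}}{B_2\,d\,R}\ll \frac{B_1T^{2\eta}}R.$$
Hence $\Sigma^\flat\ll B_1B_2T^\eta R^{-1/2}=o(|\mathcal A_1||\mathcal A_2|)$.

*The sum $\Sigma^\sharp$.* In this part, implied constants depend only on $K$. Put $S_j(\psi)=\sum_{m\in\mathcal A_j}\psi(m)$. Detecting $d\mid k(m,n)$ by characters gives
$$\Sigma^\sharp=\sum_{\substack{\nu\le R\\(\nu,W)=1}}c_\nu\sum_{\substack{\psi\bmod\nu\\ \text{primitive}}}\overline\psi(-\beta/\alpha)\,S_1(\psi)S_2(\psi),\qquad c_\nu=\sum_{\substack{d\le R,\ \nu\mid d\\(d,W)=1}}\frac{\chi(d)}{\varphi(d)}.$$
The multiplicative function $d\mapsto\chi(d)1_{(d,W)=1}\varphi(\nu)/\varphi(\nu d)$ is the convolution of $\chi(d)/d$ with a function whose absolute values have sum $O(\log w)$. Therefore $c_\nu\ll\log w/\varphi(\nu)$. Also, as $R\to\infty$,
$$c_1\to L(1,\chi)\prod_{p\le w}\Big(1-\frac{\chi(p)}p\Big)\prod_{p>w}\Big(1+\frac{\chi(p)}{p(p-1)}\Big)\gg\frac1{\log w}.$$

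We claim that, for $w\le Q\le2R$,
$$\sum_{\substack{\nu\le Q\\(\nu,W)=1}}\frac\nu{\varphi(\nu)}\sum_{\substack{\psi\bmod\nu\\ \text{primitive}}}|S_j(\psi)|^2\ll|\mathcal A_j|^2\log^2Q. \tag{6.3}$$
Put $A(\theta)=\sum_{m\in\mathcal A_j}\mathbf e(\theta(m-u_j)/W)$. By Gauss sums, the left side is at most $\sum_{\nu\le Q}\sum_{(a,\nu)=1}|A(a/\nu)|^2$.

The integers $(m-u_j)/W$ avoid two classes modulo each prime in $(Q,B_j^\delta)$. For squarefree $d$ composed of such primes, Montgomery's inequality [Mon] gives
$$\sum_{(b,d)=1}|A(\theta+b/d)|^2\ge|A(\theta)|^2\prod_{p\mid d}\frac2{p-2}.$$
The sum of these products over $d<B_j^\delta$ is at least
$$\prod_{p\le Q}\Big(1+\frac2p\Big)^{-1}\sum_{d<B_j^\delta}\mu^2(d)\prod_{p\mid d}\frac2p\gg\frac{\log^2B_j}{\log^2Q}.$$
The fractions $a/\nu+b/d$ are distinct modulo $1$ and have denominators at most $2B_j^{3/8}$. By the large sieve [IK, Ch. 7], the sum of $|A|^2$ over them is $O(|\mathcal A_j|B_j/W)$. The lower bound on $|\mathcal A_j|$ now gives (6.3).

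Every $\nu>1$ occurring in $\Sigma^\sharp$ exceeds $w$. By (6.3) and a dyadic decomposition, these terms contribute $O(|\mathcal A_1||\mathcal A_2|(\log w)^3/w)$. For large $w$ we obtain $\Sigma^\sharp\gg|\mathcal A_1||\mathcal A_2|/\log w$.

*Conclusion.* If $r(k)=0$ and $\chi(k)=1$, then $k$ is not a square and $\sum_{d\mid k,\,d<\sqrt k}\chi(d)=r(k)/2=0$. This inner sum is always $O(T^\eta)$. So $\gg B_1B_2T^{-2\eta}$ pairs have $r(k(m,n))>0$. Only $O(B_1B_2^{1-\delta})$ pairs have $(m-1,n-1)>2$. ∎

## 7. Arithmetic of the equation $tq(y)=g(y)$

Let $K$ be a real quadratic field, identified with $\mathbb Q^2$ by an integral basis, and put $K_p=K\otimes\mathbb Q_p$. Let $q(y)=N(y)-e$ with $e\in\mathbb Q^\times$. Let $g$ be a polynomial over $\mathbb Q$ prime to $q$, and let $Y$ be the surface $tq(y)=g(y)$. Write $\mathbb A^\infty$ for the finite adèles of $\mathbb Q$.

**Theorem 7.1.** *Assume that $K\notin\mathcal E$. Assume that $q=g=0$ has a solution in a number field $L$ of degree at most $6$ with $L\cap\mathbb Q^{\rm ab}=\mathbb Q$. Then every point of $Y(\mathbb A^\infty)$ whose components are smooth points of $Y$ lies in the closure of $Y(\mathbb Q)$.*

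*Proof.* The algebra $E=K\otimes L$ is a field, and its maximal abelian subfield is $K$. The given solution is an element $\rho\in E$ with $N_{E/L}(\rho)=e$.

Let $\Sigma$ be any finite set of primes, containing those dividing $2\operatorname{disc}E$, outside which $e$ is a unit and $g$ and $\rho$ are integral. For $p\in\Sigma$, let $O_p\subset K_p$ be a nonempty open set on which $q(y)N(y)\ne0$. It is enough to prove:

*There is $y\in K$, lying in $O_p$ for all $p\in\Sigma$, such that $y$ and $g(y)/q(y)$ are integral outside $\Sigma$.*

**Step 1. Normalization of the local data.** Pick $y_p\in O_p$ and put
$$a_0=\operatorname{sgn}(e)\prod_{p\in\Sigma}p^{v_p(q(y_p))}.$$
Since $L\cap\mathbb Q^{\rm ab}=\mathbb Q$, Chebotarev's theorem gives a prime $\ell_0\notin\Sigma$ which has a factor of degree one in $L$ and is $p$-adically close to $q(y_p)/a_0$ for all $p\in\Sigma$. Put $a=a_0\ell_0$. After moving the $y_p$ slightly, we have $q(y_p)=a$.

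The smooth conic $q=0$ modulo $\ell_0$ has a rational point on $g=0$. Lift it to $y_{\ell_0}$ with $q(y_{\ell_0})=a$. Then $y$ and $g/q$ are integral on a neighbourhood $O_{\ell_0}$ of $y_{\ell_0}$. We add $\ell_0$ to $\Sigma$. Now $a$ is a $\Sigma$-unit, $ae>0$, and $N(y_p)=a+e$ for all $p\in\Sigma$.

**Step 2. Auxiliary split primes.** Let $\mathbf T$ be the norm one torus of $K$. For $p\in\Sigma$, choose a compact open subgroup $U_p\subset\mathbf T(\mathbb Q_p)$ and a neighbourhood $O'_p$ of $y_p$ with $U_pO_p'\subset O_p$. For $p\notin\Sigma$, let $U_p$ be the group of units of norm $1$.

The group
$$\mathcal G=\mathbf T(\mathbb A^\infty)\big/\mathbf T(\mathbb Q)\textstyle\prod_pU_p$$
is a quotient of a ray class group of $K$, through the map $z\mapsto z/\bar z$. For each $\gamma\in\mathcal G$, choose a split prime $\mathfrak p_\gamma$ whose uniformizer maps to $\gamma$.

Choose also two elements $z',z''$ of negative norm which generate split primes. Take them so close to $1$ at each $p\in\Sigma$ that, for $z\in\{z',z''\}$, we have $z/\bar z\in U_p$ and $N(z)\in\mathbb Q_p^{\times2}$. Write $N(z')=-p'$ and $N(z'')=-p''$.

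Let $\Sigma'$ be the set of rational primes below all these ideals. We take them distinct, outside $\Sigma$, and so large that $\sum_{p\in\Sigma'}1/(p-2)<1/100$.

**Step 3. Choice of the value of $q$.** Take $w$ as in Proposition 6.2 and larger than all primes of $\Sigma\cup\Sigma'$. Let $W$ be a high power of $\prod_{p\le w}p$. Choose $\mu\in(\mathbb Z/W)^\times$ such that:

- $\mu\equiv1$ modulo the $\Sigma$-part of $W$;
- $v_p(a\mu+e)=1$ for $p\in\Sigma'$;
- $\mu\equiv1\pmod p$ and $v_p(a\mu+e)\in\{0,2\}$ for the other $p\le w$.

Let $M>0$ be congruent to $\mu$ modulo $W$. Then $aM+e\in N(O_p')$ for $p\in\Sigma$, and $aM+e$ is a local norm at infinity and at all $p\le w$. Write $aM+e=c_0k$, with $c_0$ a unit of $\mathbb Z[1/W]$ and $k$ a positive integer prime to $W$. The factor $c_0$ does not depend on $M$. Hilbert reciprocity gives $\chi(k)=1$.

Take $B_1$ large as in Proposition 5.3, and $B_2=B_1^{1/200}$. Call $u\in\mathcal R_W$ *$j$-rich* if it contains at least $cB_j/(2|\mathcal R_W|\log^2B_j)$ primes of $\mathcal P(B_j)$ which are not defective and are norms of prime ideals of $E$. By Lemma 5.2 and Proposition 5.3, for each $j$ at least $9/10$ of the classes are $j$-rich.

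We have $\mu/u\in\mathcal R_W$ unless $u\equiv\mu$ modulo some $p\in\Sigma'$. This excludes less than $1/100$ of $\mathcal R_W$. At least $49/100$ of the classes satisfy $\big(\frac u{p'p''}\big)=-1$. Hence some such $u$ is $1$-rich and has $\mu/u$ $2$-rich.

Apply Proposition 6.2 to $u$ and $\mu/u$, with $\alpha=a/c_0$ and $\beta=e/c_0$. We obtain non-defective primes $\ell_j=N\mathfrak l_j\in\mathcal P(B_j)$, with $\mathfrak l_j$ a prime of $E$, such that
$$(\ell_1-1,\ell_2-1)=2,\qquad \Big(\frac{p'p''}{\ell_1}\Big)=-1, \tag{7.2}$$
and such that $m=a\ell_1\ell_2+e$ is everywhere a local norm. The second equality uses $p'p''\equiv1\pmod8$.

**Step 4. A point on the conic $N(y)=m$.** Choose local solutions $y_p'$, lying in $O_p'$ for $p\in\Sigma$ and integral for $p\notin\Sigma$. For each ideal $\mathfrak p$ chosen in Step 2, take $y'_p$ divisible by $\bar{\mathfrak p}$.

By Hasse's norm theorem there is a global solution $y'$. The element $(y_p'/y')$ defines a class $\gamma^{-1}\in\mathcal G$. Multiply the local solution below $\mathfrak p_\gamma$ by $\varpi/\bar\varpi$, where $\varpi$ is a uniformizer at $\mathfrak p_\gamma$. It remains integral, and the class becomes trivial.

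We thus find $y\in K$ with $q(y)=a\ell_1\ell_2$, lying in $U_pO'_p$ for $p\in\Sigma$, integral outside $\Sigma$, and divisible by $\bar z'$ and $\bar z''$. The first three properties persist if $y$ is multiplied by $z'/\bar z'$, by $z''/\bar z''$, or by both.

**Step 5. Quadratic characters.** Multiplication by $z/\bar z$ changes the quadratic character of $y/\rho$ modulo $\mathfrak l_j$ by $\big(\frac{N(z)}{\ell_j}\big)$. Let $z\in\{z',z''\}$ and write $N(z)=-p$. We have $\ell_1\ell_2\equiv1\pmod4$ and $a\ell_1\ell_2\equiv-e\pmod p$. Hence
$$\Big(\frac{N(z)}{\ell_1\ell_2}\Big)=\Big(\frac{-ae}p\Big)=(N(z),-ae)_p=(N(z),-ae)_\infty=-1.$$
The third equality is Hilbert reciprocity, since $N(z)$ is a square at the primes of $\Sigma$.

So each of the two multiplications changes exactly one of the two characters. By (7.2), they change different ones. We may therefore assume that $y/\rho$ is a square modulo both $\mathfrak l_1$ and $\mathfrak l_2$.

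**Step 6. Units.** Let $n\ge1$ be the least integer such that $\varepsilon^n\in U_p$ for all $p\in\Sigma$. As $B_1$ is large, $n$ is prime to the odd integers $(\ell_j-1)/2$. Since $\ell_j$ is not defective, $\varepsilon^{2n}$ generates the squares modulo $\mathfrak l_j$. By (7.2), these two cyclic groups have coprime orders.

After multiplying $y$ by a power of $\varepsilon^{2n}$, we therefore have $y\equiv\rho$ modulo $\mathfrak l_1$ and $\mathfrak l_2$. Then also $\bar y\equiv e/y\equiv\bar\rho$ modulo these primes, where $\bar\rho$ is the conjugate of $\rho$ over $L$. So $g(y)\equiv g(\rho)=0$. Thus $\ell_1\ell_2$ divides $g(y)$, and $g(y)/q(y)$ is integral outside $\Sigma$. ∎

## 8. Arithmetic of the equation $f(y_1,y_2,y_3,y_4)=0$

The proof of Proposition 5.3 does not identify the set $\mathcal E$. The freedom to move $x$ on $D$ allows us to avoid it.

**Theorem 8.1.** *Let $f$ satisfy (2.1), and let $\Sigma$ be a finite set of primes containing those which are not mild. Let $(x_v)\in\prod_{v\in\Sigma\cup\{\infty\}}D(\mathbb Q_v)$ lie in the closure of $D(\mathbb Q)$, with $x_\infty$ hyperbolic. For $p\in\Sigma$, let $P_p$ be a smooth $\mathbb Q_p$-point of $Y_{x_p}$.*

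*Then there are points of $X(\mathbb Q)$ which are integral outside $\Sigma$ and arbitrarily close to $P_p$ for all $p\in\Sigma$.*

*Proof.* If $x\in D(\mathbb Q)$ is close enough to $(x_v)$, then $x$ is hyperbolic. By the implicit function theorem, $Y_x$ then has smooth points close to the $P_p$. Choose such a point $x_0$, and take $\Phi$ as in Lemma 3.2.

By Proposition 4.3, the sextic extension $\mathbb Q(S)/\mathbb Q(D)$ has no nontrivial abelian subextension. Since the generic fibre of $\Phi$ is geometrically integral, the group of its Galois closure is unchanged by pullback to $\mathbf A^4$. For the same reason, and by Lemma 3.1(a), no nonzero constant multiple of $h$ becomes a square on $\mathbf A^4$.

Hilbert subsets of $\mathbb Q^4$ are dense in every finite product of completions [Ek]. Together with Proposition 4.1, this gives $x\in\Phi(\mathbb Q^4)$, close to $x_0$ at $\Sigma\cup\{\infty\}$, such that:

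- $K_x$ is a real quadratic field outside the finite set $\mathcal E$;
- the conic $q=0$ is smooth, so that $e\neq0$;
- $q=g=0$ is the spectrum of a sextic field $L$ with $L\cap\mathbb Q^{\rm ab}=\mathbb Q$.

By Lemma 2.4, $Y_x$ has a smooth point in $\mathbb Z_p^4$ for every $p\notin\Sigma$. Theorem 7.1 applied to $Y_x$ gives the result. ∎

The statement in the introduction is contained in the following theorem.

**Theorem 8.2.** *Let $f$ satisfy (2.1), and assume that $F$ has a nontrivial rational zero. Let $N_0$ be the product of the primes which are not mild.*

*(i) The equation $f=0$ has solutions in $\mathbb Z[1/N_0]$.*

*(ii) Suppose there is a hyperbolic $x_0\in D(\mathbb Q)$ such that $Y_{x_0}$ has a smooth point in $\mathbb Z_p^4$ for each $p\mid N_0$. Then $f=0$ has solutions in $\mathbb Z$.*

*(iii) There are a proper closed subset $Z\subset X$ and a number $p_0$ with the following property. For finitely many primes $p>p_0$, let points $P_p\in X(\mathbb Z_p)$ be given whose reductions do not lie on $Z$. Then the solutions in (i), resp. (ii), may be chosen arbitrarily close to all the $P_p$. In particular, these solutions are Zariski dense.*

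*(iv) Fix $F$. For $F_2$ outside a proper closed subset, for any $F_1$, and for all but finitely many $F_0$, the set $Z$ may be taken finite.*

*Proof.* In case (i), take a hyperbolic $x_0$ by Lemma 3.1(b). The surface $Y_{x_0}$ has smooth points over every $\mathbb Q_p$, namely those with $q\ne0$. Both (i) and (ii) follow from Theorem 8.1 with all $x_v=x_0$.

(iii) For $P\in X$, put
$$C_P=\{x\in D:\lambda_x(P)=0\}.$$
This is the intersection of $D$ with a quadric. The point $P$ is singular on $Y_x$ only if $V$ has the same tangent hyperplane at $P$ and at $x$. Since the polar map is finite, such pairs $(x,P)$ form a set of dimension at most $2$, with finite fibres over $X$. Outside this set, the incidence variety $\{\lambda_x(P)=0\}\subset D\times X$ is smooth. By generic smoothness, the general $C_P$ is a smooth curve. Being a complete intersection, it is geometrically integral.

Take $\Phi$ for $x_0$ as in Lemma 3.2. Choose dense open sets $A\subset\mathbf A^4$ and $D^0\subset D$ such that $\Phi:A\to D^0$ is smooth, with geometrically integral fibres. Let $Z$ be the closure of the set of $P$ for which $C_P$ is not a geometrically integral curve meeting $D^0$. Then $Z\neq X$.

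Above $X\setminus Z$, the variety of pairs $(a,P)\in A\times X$ such that $P$ is a smooth point of $Y_{\Phi(a)}$ has geometrically integral fibres. Spread this out over $\mathbb Z$, and apply the Lang–Weil estimate and Hensel's lemma. For $p>p_0$, each $P_p$ as in the statement is then a smooth point of $Y_{\Phi(a_p)}$ for some $a_p\in A(\mathbb Q_p)$.

Put $x_p=\Phi(a_p)$ at the given primes, and $x_v=x_0$ for $v\mid N_0\infty$. By weak approximation on $\mathbf A^4$, this family lies in the closure of $D(\mathbb Q)$. Apply Theorem 8.1.

(iv) An integral curve on $D$ of degree $d$ and arithmetic genus $p_a$ moves in a linear system of dimension $d-1+p_a$. For $d=1,\dots,5$, Castelnuovo's bound shows that this dimension is at most $0,1,3,4,6$ respectively. So the non-integral members of the $9$-dimensional system of quadric sections form a set of dimension at most $6$.

The curve $C_P$ is cut out by $F_2+P\cdot\nabla F$. For general $F_2$, the $P\in\mathbf A^4$ giving a non-integral section therefore form a set of dimension at most $1$. For all but finitely many $F_0$, this set meets $X$ in finitely many points.

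Finally, $P\mapsto C_P$ is injective when $F_2$ is not a combination of the partial derivatives of $F$. So only finitely many $P$ give an integral curve contained in $D\setminus D^0$. ∎

## 9. Two examples

In the first example, the hypotheses hold whatever the lower-order terms are.

**Proposition 9.1.** *Let*
$$F=y_1^2y_4+y_1(y_2^2+y_2y_3-y_3^2)+y_2^3+y_3^3+y_4^3.$$
*This form is nonsingular. Every $f\in\mathbb Z[y_1,\dots,y_4]$ which has cubic part $F$ and satisfies (2.1) has a Zariski dense set of integer zeros.*

*Proof.* A singular point has $y_1\neq0$, say $y_1=1$. Then $3y_4^2=-1$ and $y_3=-2y_2-3y_2^2$. Moreover $s=3y_2$ satisfies $s(s^3+4s^2+6s+5)=0$, and the cubic factor is irreducible. So $y_2$ and $y_3$ lie in a field of odd degree. This contradicts $2y_4=-(y_2^2+y_2y_3-y_3^2)$.

Take $x_0=(1,0,0,0)$. Then $\lambda_{x_0}=y_4+F_2(x_0)$, and the quadratic part of $q$ is the indefinite form $y_2^2+y_2y_3-y_3^2$. Because of the term $y_2y_3$, the polynomial $q$ takes a nonzero value modulo every prime. Theorem 8.2 applies. ∎

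The same proof works for any nonsingular $F$ with a primitive integer zero at which $\nabla F$ is primitive and the quadratic part of $q$ is primitive, indefinite and of odd discriminant.

The second example shows that the local hypothesis of Theorem 8.2(ii) is not necessary.

**Proposition 9.2.** *The polynomial $f=\sum_{i=1}^4(y_i^3+y_i^2)-2$ satisfies (2.1) and has an integer zero. No surface $Y_x$ with $x\in D(\mathbb Q_3)$ has a point in $\mathbb Z_3^4$.*

*Proof.* The critical values of $y^3+y^2$ are $0$ and $4/27$, so $V$ is smooth. The translation which removes $F_2$ leaves a nonzero linear part, so (2.1) holds. The point $(1,0,0,0)$ is a zero of $f$.

Reduction modulo $9$ shows that a primitive $3$-adic zero $x$ of $F$ has two or four unit coordinates. Hence $\sum x_i^2$ is a unit, and $\lambda_x(y)=3\sum x_i^2y_i+\sum x_i^2$ does not vanish on $\mathbb Z_3^4$. ∎

## References

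[Be] C. Bernert, *Small solutions to homogeneous and inhomogeneous cubic equations*, arXiv:2310.02039.

[BHB] T. D. Browning and D. R. Heath-Brown, *Integral points on cubic hypersurfaces*, in: Analytic Number Theory, Cambridge Univ. Press, 2009; arXiv:math/0611086.

[Ca] J. W. S. Cassels, *A note on the Diophantine equation $x^3+y^3+z^3=3$*, Math. Comp. 44 (1985).

[CG] C. H. Clemens and P. A. Griffiths, *The intermediate Jacobian of the cubic threefold*, Ann. of Math. 95 (1972).

[CTX] J.-L. Colliot-Thélène and F. Xu, *Strong approximation for the total space of certain quadric fibrations*, Acta Arith. 157 (2013).

[CZ] P. Corvaja and U. Zannier, *Rational and integral values of rational functions at rational points*, arXiv:2608.28255.

[DL] H. Davenport and D. J. Lewis, *Non-homogeneous cubic equations*, J. London Math. Soc. 39 (1964).

[De] V. A. Dem'janenko, *Sums of four cubes*, Izv. Vysš. Učebn. Zaved. Matematika (1966).

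[Ek] T. Ekedahl, *An effective version of Hilbert's irreducibility theorem*, Séminaire de Théorie des Nombres, Paris 1988–1989, Birkhäuser, 1990.

[GM] R. Gupta and M. R. Murty, *A remark on Artin's conjecture*, Invent. Math. 78 (1984).

[Ha] Y. Harpaz, *Geometry and arithmetic of certain log K3 surfaces*, Ann. Inst. Fourier 67 (2017); arXiv:1511.01285.

[HT] B. Hassett and Yu. Tschinkel, *Density of integral points on algebraic varieties*, in: Rational Points on Algebraic Varieties, Birkhäuser, 2001.

[HB] D. R. Heath-Brown, *Artin's conjecture for primitive roots*, Quart. J. Math. Oxford 37 (1986).

[IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, Amer. Math. Soc., 2004.

[Ko] J. Kollár, *Unirationality of cubic hypersurfaces*, J. Inst. Math. Jussieu 1 (2002).

[Li] Yu. V. Linnik, *The Dispersion Method in Binary Additive Problems*, Amer. Math. Soc., 1963.

[Mon] H. L. Montgomery, *A note on the large sieve*, J. London Math. Soc. 43 (1968).

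[Mo] L. J. Mordell, *On the four integer cubes problem*, J. London Math. Soc. 11 (1936).

[MM] M. R. Murty and V. K. Murty, *A variant of the Bombieri–Vinogradov theorem*, CMS Conf. Proc. 7 (1987).

[SD] P. Swinnerton-Dyer, *Weak approximation and R-equivalence on cubic surfaces*, in: Rational Points on Algebraic Varieties, Birkhäuser, 2001.

[W] G. L. Watson, *Non-homogeneous cubic equations*, Proc. London Math. Soc. 17 (1967).
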